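\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\def\pf{\noindent{\textit{Proof :} }}
\def\qed{\hfill{Q.E.D.}\smallskip}
\newcommand{\s}{\mathbb{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\p}{\partial}
\newcommand{\ver}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Dirac Eigenvalues without Mean Convexity]{Friedrich's Inequality
without\\ Mean Convexity of the Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M^n$ be a compact spin manifold with scalar curvature at least $n(n-1)$,
whose boundary has mean curvature at least $-h$. We show that the Dirac
operator with the chiral boundary condition has a spectral gap depending only
on $n$ and $h$. For $0\le h\le 1/3$ the optimal gap is that of the spherical
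cap with mean curvature $-h$, and this cap is the only limiting manifold. For
$h>0$ the limiting spinor is not a Killing spinor. For $n\ge3$ and large $h$,
the optimal gap is of order $1/h$.
\end{abstract}

\maketitle

\section{Introduction}

On a closed spin manifold with scalar curvature $R\ge n(n-1)$, Friedrich's
inequality \cite{Fr} says that the Dirac operator has no eigenvalue in
$(-\frac n2,\frac n2)$. Hijazi, Montiel and Zhang \cite{HMZ} extended it to
manifolds whose boundary has mean curvature $H\ge0$. Under the local boundary
condition given by a chirality operator, the only limiting manifold is the
hemisphere \cite{HMR}.

The later estimates known to us either assume $H\ge0$, as in \cite{EGH}, or
absorb $H$ into a modified scalar curvature or a conformal invariant, as in
\cite{Ra1,Zh} and already in \cite{HMZ}. These quantities can be negative when
$R$ is positive and the boundary is concave.

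In this paper we remove the sign condition on $H$ and look for the best lower
bound for the first eigenvalue $\lambda_1(M)$ under the hypotheses
\begin{equation}\label{hyp}
R\ge n(n-1),\qquad H\ge-h,\qquad h\ge0 .
\end{equation}
Section \ref{bc} contains the identities satisfied by the two chiral components
of an eigenspinor. In Section \ref{lb} we deduce that, for every $h$,
\begin{equation}\label{gen}
\lambda_1(M)\ \ge\ \frac{n}{2(n-1)}\Big(\sqrt{h^2+(n-1)^2}-h\Big)>0 .
\end{equation}
We also show that for each lower bound on $H$ there is a local boundary
condition under which Friedrich's constant is optimal for the positive
eigenvalues. Every geodesic ball of the sphere is a limiting manifold in this
way (Theorem \ref{thmB}).

The main result, Theorem \ref{thmA}, is proved in Section \ref{slb}. Let
$C_h\subset S^n$ be the geodesic ball whose boundary has mean curvature $-h$.
In every dimension, if (\ref{hyp}) holds with $h\le\frac13$, then
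\begin{equation}\label{main}
\lambda_1(M)\ \ge\ \lambda_1(C_h),
\end{equation}
with equality only for $M=C_h$. This is a comparison theorem under a scalar
curvature bound alone, and for $h>0$ the model spinor is not a Killing spinor.
Instead of modifying the connection by functions chosen in advance, we multiply
the Schr\"odinger--Lichnerowicz formulas of the two chiral components by
different weights. These weights depend on the ratio of the lengths of the
components, and solve a linear differential system attached to $C_h$.

Finally, in Section \ref{ord} we show that for $n\ge3$ the order $1/h$ in
(\ref{gen}) cannot be improved, and that (\ref{main}) fails for large $h$. We do
not determine the optimal bound for $h>\frac13$, nor the largest $h$ for which
(\ref{main}) holds.

Several ingredients come from earlier work. The flux identity (\ref{flux}) is
known, see for example \cite{Zh,AQ}, and Raulot \cite{Ra2} obtained an estimate
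of the same shape as (\ref{gen2}) for the complex eigenvalues of the MIT
condition. The family of boundary conditions in (\ref{sys}) was studied on
Euclidean domains in \cite{BFSV,AMSV}. The refined Kato inequality is classical
\cite{CGH}. The ratio of the two components was used by Ammari and Qiu
\cite{AQ} to prove a Faber--Krahn inequality in the plane, by a degree argument
and the isoperimetric inequality. Neither of these two tools is used here.

\section{The local boundary conditions}\label{bc}

Throughout, $M$ is a compact connected Riemannian spin manifold of dimension
$n\ge2$ with smooth nonempty boundary, spinor bundle $\s$ and Dirac operator
$D$. We write $(\ ,\ )$ for the real part of the Hermitian product and $\nu$
for the outward unit normal. The mean curvature $H$ is the trace of $\nabla\nu$
on $\p M$, so that the geodesic ball $B_r\subset S^n$ has $H=(n-1)\cot r$.

For a constant $\beta>0$ we consider nontrivial smooth solutions of
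\begin{equation}\label{sys}
Du=\lambda v,\quad Dv=\lambda u\quad\text{on }M,\qquad
v=-\beta\,\nu\cdot u\quad\text{on }\p M,
\end{equation}
where $u,v\in\Gamma(\s)$. For $\beta=1$ this is the chiral boundary condition
on the Dirac bundle $\s\oplus\s$, and it makes sense in all dimensions. It is
elliptic and self-adjoint, with discrete spectrum and smooth eigenspinors
\cite{BB,HMR}. The map $(u,v)\mapsto(v,-u)$ shows that the spectrum is symmetric.
We denote by $\lambda_1(M)$ the smallest nonnegative eigenvalue for $\beta=1$.

Suppose that $\s$ itself has a chirality operator $F$, as it does for even $n$.
If $D\varphi=\lambda\varphi$ and $F(\nu\cdot\varphi)=\pm\varphi$ on $\p M$, then
$u=\varphi+F\varphi$ and $v=\pm(\varphi-F\varphi)$ solve (\ref{sys}) with
$\beta=1$ and eigenvalue $\pm\lambda$. Hence $|\lambda|\ge\lambda_1(M)$ under
the local conditions of \cite{HMZ} associated with $F$.

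Let $\T_X\varphi=\nabla_X\varphi+\frac1nX\cdot D\varphi$ be the twistor
operator. For a solution of (\ref{sys}), put $a=|u|$, $b=|v|$, and define
vector fields $Z,p,q$ by
$$
\langle Z,X\rangle=(X\cdot v,u),\qquad
\langle p,X\rangle=(\T_Xu,u),\qquad
\langle q,X\rangle=(\T_Xv,v).
$$
We use the constants
$$
\mu=\frac{n-1}2,\qquad N=\frac n{n-1},\qquad \ell=\frac{2\lambda}n,\qquad
\delta=\frac{n\mu}2\,(1-\ell^2).
$$
Then $|Z|\le ab$ and
\begin{equation}\label{pq}
p=\tfrac12\nabla a^2+\tfrac\ell2Z,\qquad q=\tfrac12\nabla b^2-\tfrac\ell2Z,\qquad
\dv Z=\lambda(a^2-b^2).
\end{equation}
The formulas $D^2=\nabla^*\nabla+R/4$ and
$|\nabla\varphi|^2=|\T\varphi|^2+\frac1n|D\varphi|^2$ give, with
$\kappa=\frac14(R-n(n-1))$,
\begin{equation}\label{SL}
\dv p=|\T u|^2+(\delta+\kappa)a^2,\qquad
\dv q=|\T v|^2+(\delta+\kappa)b^2 .
\end{equation}

\begin{lemma}\label{kato}
We have $a^2|\T u|^2\ge N|p|^2$. If equality holds at a point where $p\ne0$,
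then, with $e=p/|p|$,
$$
\T_Xu=\frac{|p|}{(n-1)a^2}\,X\cdot e\cdot u\qquad\text{for }X\perp e .
$$
The same is true for $v,b,q$. On $\p M$ we have
\begin{equation}\label{bd}
Z=\beta a^2\nu,\qquad
\langle p+\beta^{-2}q,\nu\rangle=\big(\mu\ell(\beta^{-1}-\beta)-H\big)a^2 .
\end{equation}
\end{lemma}

\pf Take an orthonormal basis with $e_1=e$. Since $\sum e_i\cdot\T_{e_i}u=0$, we
have $|\T_eu|^2\le(n-1)\sum_{i\ge2}|\T_{e_i}u|^2$, that is,
$N|\T_eu|^2\le|\T u|^2$. Moreover $|p|=(\T_eu,u)\le a|\T_eu|$. Equality forces
$\T_eu=|p|u/a^2$ and $e_i\cdot\T_{e_i}u=-\frac1{n-1}e\cdot\T_eu$ for $i\ge2$.

On $\p M$ we have $\nu\cdot v=\beta u$, so $\langle Z,\nu\rangle=\beta a^2=ab$
and $Z$ is normal. Let $A\varphi=\sum\nu\cdot e_i\cdot\nabla_{e_i}\varphi$,
where $e_i$ now runs over an orthonormal basis of $T\p M$. Then
$$
\T_\nu\varphi=A\varphi-\tfrac{n-1}n\,\nu\cdot D\varphi,\qquad
A(\nu\cdot\varphi)=-H\nu\cdot\varphi-\nu\cdot A\varphi .
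$$
Therefore $\langle p,\nu\rangle=(Au,u)-\mu\ell\beta a^2$ and
$\langle q,\nu\rangle=-\beta^2\big(Ha^2+(Au,u)\big)+\mu\ell\beta a^2$. \qed

The limiting manifolds will be recognized by a version of the theorems of Obata
and Reilly \cite{Re}.

\begin{lemma}\label{obata}
Let $0<r_0<\pi$. Suppose that a smooth function $w$ satisfies $\nabla^2w=-wg$
on $M$, and that $w=\cos r_0$ and $\nabla w=-\sin r_0\,\nu$ on $\p M$. Then $M$
is isometric to $B_{r_0}$.
\end{lemma}

\pf The function $|\nabla w|^2+w^2$ is constant, hence equal to $1$. So
$r=\arccos w$ satisfies $|\nabla r|=1$ and $\nabla^2r=\cot r\,(g-dr^2)$ where
$0<r<\pi$. The gradient line of $-r$ starting at a boundary point is a geodesic
which, after length $r_0$, reaches an interior point $o$ with $w(o)=1$.

Along every unit speed geodesic from $o$, the parameter equals $r$. These
geodesics are thus gradient lines of $r$, and they stay in the interior for
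$r<r_0$. Integrating the equation for $\nabla^2r$ shows that $\exp_o$ embeds
$B_{r_0}$ isometrically in $M$. The image of $\p B_{r_0}$ is a component of
the regular level set $\{w=\cos r_0\}$ and meets $\p M$, so it is a component
of $\p M$. The image of $B_{r_0}$ is therefore open and closed. \qed

\section{Lower Bounds for the Eigenvalues}\label{lb}

Integrating (\ref{pq}) and (\ref{SL}) with the help of (\ref{bd}), we obtain
\begin{equation}\label{flux}
\beta\int_{\p M}a^2=\lambda\int_M(a^2-b^2)
\end{equation}
and
\begin{multline}\label{reilly}
\int_M|\T u|^2+\beta^{-2}|\T v|^2+(\delta+\kappa)(a^2+\beta^{-2}b^2)\\
=\int_{\p M}\big(\mu\ell(\beta^{-1}-\beta)-H\big)a^2 .
\end{multline}

On $S^n$, let $r$ be the distance to a point $o$ and put $t=\tan\frac r2$. Take
the Killing spinors with $\nabla_X\varphi_\pm=\mp\frac12X\cdot\varphi_\pm$ and
the same unit value at $o$, and put $u_1=\frac12(\varphi_++\varphi_-)$,
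$v_1=\frac12(\varphi_+-\varphi_-)$. Integration along the geodesics from $o$
gives
\begin{equation}\label{kil}
Du_1=\tfrac n2v_1,\quad Dv_1=\tfrac n2u_1,\quad v_1=-t\,\p_r\cdot u_1,\quad
|u_1|=\cos\tfrac r2 .
\end{equation}

\begin{thm}\label{thmB}
Assume that $R\ge n(n-1)$ and $H\ge(n-1)\cot r_0$, where $0<r_0<\pi$, and put
$\tau=\tan\frac{r_0}2$. Let $\lambda\ge0$ be an eigenvalue of (\ref{sys}).
\begin{enumerate}
\item If $\beta\ge\tau$, then $\lambda\ge\frac n2$. The value $\frac n2$ is an
eigenvalue if and only if $\beta=\tau$ and $M$ is isometric to $B_{r_0}$.
\item If $\beta<\tau$, then $\lambda>\frac n2\,\beta/\tau$.
\end{enumerate}
Moreover, if $\lambda<\frac n2$, then $u$ does not vanish identically on $\p M$.
\end{thm}

\pf Note that $(n-1)\cot r_0=\mu(\tau^{-1}-\tau)$. Suppose that $\ell<1$, so that
$\delta>0$. By (\ref{reilly}),
$$
0<\delta\int_M(a^2+\beta^{-2}b^2)\le\mu c\int_{\p M}a^2,\qquad
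c=\ell(\beta^{-1}-\beta)+\tau-\tau^{-1}.
$$
Hence $c>0$, and neither $u$ nor $v$ vanishes identically on $\p M$. Now
(\ref{flux}) yields $\delta<\mu c\lambda/\beta$, that is,
$1-\ell^2<c\ell/\beta$. This can be written
$(\ell/\beta+\tau)(\ell/\beta-\tau^{-1})>0$, so $\ell>\beta/\tau$. Both
inequalities follow.

Let $\ell=1$ and $\beta\ge\tau$. The right side of (\ref{reilly}) is then
nonpositive, so $\nabla_Xu=-\frac12X\cdot v$ and $\nabla_Xv=-\frac12X\cdot u$.
Thus $a^2+b^2$ is constant, say $1$, and $w=a^2-b^2$ satisfies $\nabla w=-2Z$
and $\nabla^2w=-wg$. Write $\beta=\tan\frac{r_*}2$. By (\ref{bd}) and Lemma
\ref{obata}, $M$ is isometric to $B_{r_*}$. The hypothesis on $H$ gives
$r_*\le r_0$, so $\beta=\tau$. The converse follows from (\ref{kil}). \qed

\begin{rmk}
Take $\beta=1$ and $(n-1)\cot r_0=-h$ to get (\ref{gen}). After scaling, if
$R\ge R_0>0$ and $H\ge-h$ with $h\ge0$, then
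\begin{equation}\label{gen2}
\lambda_1^2+\frac n{n-1}\,h\,\lambda_1\ \ge\ \frac n{4(n-1)}\,R_0 .
\end{equation}
\end{rmk}

\section{The Sharp Lower Bound}\label{slb}

From now on $\beta=1$. Given $h\ge0$, define $r_h\in[\frac\pi2,\pi)$ by
$(n-1)\cot r_h=-h$, and put $C_h=B_{r_h}$ and $\tau=\tan\frac{r_h}2$. Thus
$\mu(\tau-\tau^{-1})=h$.

We first describe the model. A prime denotes $d/dr$. The system
\begin{equation}\label{rad}
a_0'=\mu t\,a_0-\lambda b_0,\qquad b_0'=\lambda a_0-\mu t^{-1}b_0
\end{equation}
has a regular singular point at $r=0$, and a unique analytic solution with
$a_0(0)=1$, $b_0(0)=0$. The function $a_0$ is even, and
$b_0=\frac\ell2r+O(r^3)$ is odd. By (\ref{kil}), the smooth spinor fields
$$
u=\frac{a_0}{\cos(r/2)}\,u_1,\qquad v=\frac{b_0}{\sin(r/2)}\,v_1
$$
satisfy $Du=\lambda v$, $Dv=\lambda u$ and $a_0v=-b_0\,\p_r\cdot u$. Write
$(a_0,b_0)$ as a positive multiple of
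$(\cos\frac{\theta_\lambda}2,\sin\frac{\theta_\lambda}2)$. Then
\begin{equation}\label{pru}
\theta_\lambda'=2\lambda-(n-1)\frac{\sin\theta_\lambda}{\sin r},\qquad
\theta_\lambda(0)=0 .
\end{equation}
By Sturm comparison, $\theta_\lambda(r)$ is strictly increasing in $\lambda$ for
$r>0$. Also $\theta_0=0$ and $\theta_{n/2}(r)=r$. So there is a unique
$\lambda(h)\in(0,\frac n2]$ such that
\begin{equation}\label{lamh}
\theta_{\lambda(h)}(r_h)=\frac\pi2 .
\end{equation}
It is an eigenvalue of $C_h$, and $\lambda(h)<\frac n2$ if $h>0$.

Now fix
\begin{equation}\label{range}
0<h\le\tfrac13,\qquad \tau^{-1}<\ell<1 .
\end{equation}
Since $\tau-\tau^{-1}\le2h\le\frac23$, we have $\tau^2<2$ and $\ell>\frac23$. Put
$$
y=\frac{b_0}{a_0},\qquad x=y^2,\qquad z=\frac ty .
$$
The functions $x$ and $z$ are even and analytic near $r=0$, with $x(0)=0$ and
$z(0)=1/\ell<\tau$. Let $r_1$ be the first radius at which $x=1$ or $z=\tau$.
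Since $t=yz$, it exists and $r_1\le r_h$. Moreover $r_1=r_h$ exactly when both
equalities hold at $r_1$. We write $x_1,z_1$ for the values at $r_1$.

On $[0,r_1]$ define
\begin{gather*}
P=\mu(z-\ell),\qquad Q=\mu(\ell-z^{-1}),\qquad
\Omega=\tfrac\ell2(1+x)+Q-xP,\\
\ver_1=\delta-\lambda(1-x)P,\qquad \ver_2=\delta x-\lambda(1-x)Q .
\end{gather*}
In the model, $p=PZ$ and $q=QZ$. From (\ref{rad}) we get
\begin{equation}\label{yz}
y'=\Omega,\qquad yz'=Nz(xP-Q),
\end{equation}
and substitution of the definitions of $P$ and $Q$ gives
\begin{equation}\label{PQ}
yP'=\ver_1+NxP^2,\qquad yQ'=\ver_2+NQ^2 .
\end{equation}

\begin{lemma}\label{prof}
On $(0,r_1]$ the functions $P,Q,\ver_1,\ver_2,z'$ and $xP-Q$ are positive.
Moreover, on $[0,r_1]$,
$$
P+Q\le h,\qquad \Omega\ge\tfrac12(1+x)(\ell-P)>0 .
$$
\end{lemma}

\pf Suppose that a smooth function $\phi$ satisfies $\phi(0)=0$ and
$y\phi'+\lambda(1-x)\phi>0$ on $(0,r_1]$. Then $\phi>0$ on $(0,r_1]$. Otherwise
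its minimum on $[0,r_1]$ is attained at some $r>0$, where $\phi\le0$ and
$\phi'\le0$, which is impossible.

By (\ref{PQ}) this applies to $\phi=Q$. Hence $z>1/\ell$ and $P>0$. We have
$P+Q=\mu(z-z^{-1})\le h$, and the bound for $\Omega$ follows from $Q\ge0$ and
$2x\le1+x$.

Next, $\ver_1(0)=0$, and (\ref{yz}), (\ref{PQ}) give
$$
y\ver_1'+\lambda(1-x)\ver_1=\lambda xP\,\big(2\Omega-N(1-x)P\big).
$$
As $N\le2$, the last factor is at least $\ell(1+x)-2P\ge\ell-\frac23>0$. So
$\ver_1>0$. Then (\ref{PQ}) gives $z'>0$, and (\ref{yz}) gives $Q<xP$. Finally,
$\ver_2\ge x\ver_1>0$. \qed

Since $x'=2y\Omega$ and $x=\frac{\ell^2}4r^2+O(r^4)$, the functions
$z,P,Q,Q/x,\Omega$ and $\cos r$ are smooth functions of $x\in[0,x_1]$. A dot
denotes $d/dx$, so that $y\,\frac d{dr}=2x\Omega\,\frac d{dx}$. Equations
(\ref{PQ}) become
\begin{equation}\label{E}
E_1:=\frac{\ver_1}x=2\Omega\dot P-NP^2,\qquad
E_2:=\frac{\ver_2}x=2\Omega\dot Q-\frac{NQ^2}x .
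\end{equation}
We define the weights $f_1,f_2$ on $[0,x_1]$ by the linear system
\begin{equation}\label{adj}
\Omega\dot f_1=-xK-NPf_1,\qquad \Omega\dot f_2=K-\frac{NQ}xf_2,\qquad
K=f_1\dot P+f_2\dot Q,
\end{equation}
whose coefficients are smooth, with $f_1(x_1)=f_2(x_1)=1$.

\begin{lemma}\label{pos}
The weights $f_1$ and $f_2$ are positive on $[0,x_1]$.
\end{lemma}

\pf Consider an interval $(x_0,x_1]$ on which both are positive. There $K>0$, so
$f_1$ is decreasing and $f_1\ge1$. The quotient $\chi=f_2/f_1$ satisfies
$$
\Omega\dot\chi=\frac K{f_1}(1+x\chi)+N\Big(P-\frac Qx\Big)\chi>0,
$$
so $\chi\le1$. We have $K/f_1=\dot Q(z^2+\chi)$ and, by (\ref{yz}),
$N(P-Q/x)=2\Omega\dot z/z$. Hence $\eta=\chi/z^2$ satisfies
$$
\Omega\dot\eta=\dot Q\,(1+\eta)(1+x\chi).
$$
Let $P_1,Q_1$ be the values of $P,Q$ at $x_1$. By Lemma \ref{prof}, the
derivative of $\log(1+\eta)$ is at most $2\dot Q/(\ell-P_1)$. Therefore
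$$
\log(1+\eta)\ \ge\ \log(1+z_1^{-2})-\frac{2Q_1}{\ell-P_1}
\qquad\text{on }(x_0,x_1].
$$
Since $\ell<1<z_1$ and $4\mu>1$,
\begin{align*}
5Q_1+P_1-\ell&=\mu(z_1-5z_1^{-1})+(4\mu-1)\ell\\
&\le\frac{z_1+5}{z_1+1}\,\mu(z_1-z_1^{-1})-1\ \le\ 3h-1\ \le\ 0 .
\end{align*}
As $z_1^2<2$, we conclude that $\log(1+\eta)\ge\log\frac32-\frac25>0$. So $f_1$
and $f_2$ remain positive at $x_0$, and the lemma follows by continuation. \qed

Now let $M$ satisfy (\ref{hyp}), and let $(u,v)$ solve (\ref{sys}) with
$\beta=1$ and $\ell$ as in (\ref{range}). Extend $P,Q,f_1,f_2$ as constants to
$[x_1,\infty]$, and evaluate all the above functions of $x$ at
$$
x=b^2/a^2 .
$$
Set
\begin{equation}\label{V}
\tilde p=p-PZ,\qquad \tilde q=q-QZ,\qquad V=f_1\tilde p+f_2\tilde q,
\end{equation}
with $V=0$ where $u=v=0$. The coefficients in (\ref{V}) have gradient
$O((a+b)^{-1})$, while $p,q,Z$ are smooth and $O(a+b)$. Hence $V$ is a
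Lipschitz vector field on $M$.

\begin{prop}\label{key}
We have $\dv V\ge0$ almost everywhere on $M$. The inequality is strict almost
everywhere on the set where $(u,v)\ne0$ and $x\ge x_1$. If $\dv V=0$ at a point
where $0<x<x_1$, then at this point $\tilde p=\tilde q=0$, $|Z|=ab$, and both
inequalities of Lemma \ref{kato} are equalities.
\end{prop}

\pf Suppose first that $0<x<x_1$, and put $W=\tilde q-x\tilde p$. By (\ref{pq}),
\begin{equation}\label{gradx}
\nabla x=\frac2{a^2}\,(W+\Omega Z).
\end{equation}
From (\ref{pq}), (\ref{SL}) and Lemma \ref{kato},
\begin{align*}
a^2\dv\tilde p&\ge N|\tilde p+PZ|^2+a^4\ver_1-2\dot P\langle Z,W+\Omega Z\rangle,\\
a^2\dv\tilde q&\ge\frac Nx|\tilde q+QZ|^2+a^4\ver_2-2\dot Q\langle Z,W+\Omega Z\rangle .
\end{align*}
Let $U=N\big(f_1P\tilde p+f_2\frac Qx\tilde q\big)$ and $E=f_1E_1+f_2E_2$. By
Lemmas \ref{prof} and \ref{pos}, $E>0$. Using (\ref{E}) and $a^4x=a^2b^2$, we
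get
\begin{multline*}
a^2(f_1\dv\tilde p+f_2\dv\tilde q)\ \ge\
Nf_1|\tilde p|^2+\frac{Nf_2}x|\tilde q|^2\\
+2\langle U-KW,Z\rangle+E\,(a^2b^2-|Z|^2).
\end{multline*}
The system (\ref{adj}) says that
$\Omega(\dot f_1\tilde p+\dot f_2\tilde q)=KW-U$. So, by (\ref{gradx}),
$$
a^2\big(\langle\nabla f_1,\tilde p\rangle+\langle\nabla f_2,\tilde q\rangle\big)
=\frac2\Omega\langle KW-U,W\rangle+2\langle KW-U,Z\rangle .
$$
When we add these relations, the terms linear in $Z$ cancel. By (\ref{E}),
$$
2K\Omega=E+Nf_1P^2+Nf_2Q^2/x .
$$
Completing the squares, we obtain
\begin{multline}\label{sos}
a^2\dv V\ \ge\ Nf_1\Big|\tilde p-\frac P\Omega W\Big|^2
+\frac{Nf_2}x\Big|\tilde q-\frac Q\Omega W\Big|^2\\
+E\Big(\frac{|W|^2}{\Omega^2}+a^2b^2-|Z|^2\Big).
\end{multline}
This proves the assertions for $0<x<x_1$.

Near a point where $a>0$ and $b=0$, the field $V$ is smooth. Such points form a
set with empty interior, because $Dv=\lambda u$. So $\dv V\ge0$ there by
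continuity. On the set where $u=v=0$ we have $\dv V=0$ almost everywhere.

On the set where $x\ge x_1$, the coefficients in (\ref{V}) have zero gradient
almost everywhere, and $V=p+q-(P_1+Q_1)Z$. Thus, almost everywhere on this set,
\begin{align*}
\dv V&\ge\delta(a^2+b^2)-\lambda(P_1+Q_1)(a^2-b^2)\\
&\ge(\ver_1+\ver_2)(x_1)\,a^2+\delta\,(b^2-x_1a^2)>0 .
\end{align*}
\qed

On $\p M$ we have $a=b$. Hence (\ref{bd}) gives
\begin{equation}\label{total}
\int_M\dv V=-\int_{\p M}\big(H+\mu(z_1-z_1^{-1})\big)a^2 .
\end{equation}
This leads to the main result.

\begin{thm}\label{thmA}
Let $M^n$, $n\ge2$, be a compact connected Riemannian spin manifold with
nonempty boundary. Assume that $R\ge n(n-1)$ and $H\ge-h$, where
$0\le h\le\frac13$. Then
$$
\lambda_1(M)\ \ge\ \lambda_1(C_h)=\lambda(h),
$$
where $\lambda(h)$ is given by (\ref{pru}) and (\ref{lamh}). Equality holds if
and only if $M$ is isometric to $C_h$.
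\end{thm}

\pf For $h=0$ this is contained in Theorem \ref{thmB}. Let $h>0$ and
$\lambda=\lambda_1(M)$. We may assume that $\lambda<\frac n2$. By Theorem
\ref{thmB}, (\ref{range}) holds and $a\not\equiv0$ on $\p M$.

We claim that $x_1=1$. If $z_1<\tau$, this holds by the definition of $r_1$. If
$z_1=\tau$, the right side of (\ref{total}) is nonpositive. By Proposition
\ref{key}, $\dv V=0$ almost everywhere, and the open set $\{b^2>x_1a^2\}$ is
empty. Since $b=a>0$ somewhere on $\p M$, the claim follows.

Thus $\theta_\lambda(r_1)=\frac\pi2$. Here $\frac\pi2<r_1\le r_h$, since
$t(r_1)=z_1>1$. At any point of $[\frac\pi2,r_h]$ where
$\theta_\lambda=\frac\pi2$, equation (\ref{pru}) gives
$$
\theta_\lambda'\ \ge\ n\ell-\mu(\tau+\tau^{-1})\ >\ \tau^{-1}-h\ >\ 0 .
$$
Hence $\theta_\lambda(r_h)\ge\frac\pi2$, with equality only if $r_1=r_h$. This
proves that $\lambda\ge\lambda(h)$. Taking $M=C_h$, we see that
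$\lambda_1(C_h)=\lambda(h)$.

Suppose now that $\lambda=\lambda(h)$. Then $r_1=r_h$, $x_1=1$ and $z_1=\tau$. As
above, $\dv V=0$ almost everywhere and $b\le a$. By Proposition \ref{key} the
set $\{b=a>0\}$ has measure zero. Hence the open set $\mathcal U=\{0<b<a\}$ is
dense in $\{a>0\}$. On $\mathcal U$ we have
$$
p=PZ,\qquad q=QZ,\qquad |Z|=ab .
$$
In particular $\nabla a^2=(2P-\ell)Z$, so $|\nabla\log a|$ is bounded on
$\{a>0\}$. Since $M$ is connected, $a>0$ everywhere.

Regard the model radius $r=r(x)$ as a function on $M$, and likewise $t,y,z$. Then
$w=\cos r$ is smooth on $M$. On $\mathcal U$, (\ref{gradx}) shows that $\nabla r$
is the unit vector $e=Z/(ab)$. From $(e\cdot v,u)=ab$ we get
\begin{equation}\label{align}
v=-y\,e\cdot u .
\end{equation}
For $X\perp e$, the equality case of Lemma \ref{kato} gives
\begin{align*}
\nabla_Xu&=\frac{Py}{n-1}X\cdot e\cdot u-\frac\ell2X\cdot v=\frac t2\,X\cdot e\cdot u,\\
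\nabla_Xv&=\frac{Q}{(n-1)y}X\cdot e\cdot v-\frac\ell2X\cdot u=-\frac y{2t}\,X\cdot u .
\end{align*}
Differentiate (\ref{align}) along $X$. Since $X(y)=0$ and $e\cdot X\cdot e=X$,
we find
$$
\nabla_Xe=\tfrac12(t^{-1}-t)X=\cot r\;X .
$$
Also $\nabla_ee=0$, because $e$ is a unit gradient. So $\nabla^2w=-wg$ on
$\mathcal U$, and on $M$ by continuity. On $\p M$ we have $w=\cos r_h$ and, by
(\ref{bd}), $\nabla w=-\sin r_h\,\nu$. Lemma \ref{obata} shows that $M$ is
isometric to $C_h$. \qed

\section{Large Negative Mean Curvature}\label{ord}

Let $\Lambda_n(h)$ be the infimum of $\lambda_1(M)$ over all $n$-dimensional
manifolds satisfying (\ref{hyp}). Theorem \ref{thmA} computes it for
$h\le\frac13$, and (\ref{gen}) gives
$\Lambda_n(h)\ge\frac{n(n-1)}{2(2h+n-1)}$ for all $h$. For the opposite
inequality we use the standard way of obtaining positive scalar curvature on a
punctured manifold.

\begin{thm}\label{thmC}
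For $n\ge3$ there is a constant $c_n$ such that, for all $h\ge0$,
$$
\frac{n(n-1)}{2(2h+n-1)}\ \le\ \Lambda_n(h)\ \le\ \frac{c_n}{1+h}.
$$
For $n=2$, the upper bound holds with an additional factor $\log(2+h)$.
\end{thm}

\pf The hemisphere gives $\Lambda_n(h)\le\frac n2$, so it suffices to consider
large $h$. Below, $c$ and $C$ are positive constants depending only on $n$.

Let $g_0$ be the flat metric on $\mathbb R^n/\mathbb Z^n$, with the spin
structure that carries a parallel unit spinor $\sigma$. Let $\xi$ be the
coordinate near the origin, and let $M_\ver$ be the complement of the ball
$\{|\xi|<\ver\}$. Choose a fixed cutoff function $\zeta$, equal to $1$ near the
origin and supported in $\{|\xi|<\frac14\}$. The pair
$$
u=\sigma,\qquad v=\ver^{n-1}\zeta\,|\xi|^{-n}\,\xi\cdot\sigma
$$
satisfies $v=-\nu\cdot u$ on $\p M_\ver$. Since $|\xi|^{-n}\xi\cdot\sigma$ is
harmonic, we have $Du=0$ and $|Dv|\le C\ver^{n-1}$.

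Let $n\ge3$. There is a Green function $G$ on the torus which has
$\dv\nabla G=c$ away from the origin, and for which $G-|\xi|^{2-n}$ is smooth
near the origin. Put
$$
\phi=1-\tfrac12\ver^{n-2}G,\qquad g_\ver=\phi^{4/(n-2)}g_0 .
$$
For small $\ver$ we have $\frac13\le\phi\le2$ on $M_\ver$, and
$|\nabla\phi|\le C/\ver$ on $\p M_\ver$. The conformal transformation laws give
$R\ge c\,\ver^{n-2}$ and $H\ge-C/\ver$ for $g_\ver$.

By the conformal covariance of $D$ (see \cite{Hi}), the pair
$\phi^{-\frac{n-1}{n-2}}(u,v)$ is a test spinor for $g_\ver$. Its Rayleigh
quotient shows that $\lambda_1\le C\ver^{n-1}$. Multiply $g_\ver$ by a suitable
constant of order $\ver^{n-2}$. The new metric has
$$
R\ge n(n-1),\qquad H\ge-C\ver^{-n/2},\qquad \lambda_1\le C\ver^{n/2}.
$$
It remains to choose $\ver$ with $C\ver^{-n/2}=h$.

For $n=2$, take $G$ with singular part $-\log|\xi|$, and put
$L=\log(1/\ver)$ and $g_\ver=e^{-2G/L}g_0$. The conformal factor is again
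bounded above and below, and $R\ge c/L$, $H\ge-C/\ver$, $\lambda_1\le C\ver$.
After rescaling we get $R\ge2$, $H\ge-C\sqrt L/\ver$ and
$\lambda_1\le C\ver\sqrt L$. \qed

\begin{rmk}
Some restriction on $h$ is necessary in Theorem \ref{thmA}. Indeed, $C_h$ is
conformal to the hemisphere and has less than twice its volume. The Hijazi
inequality for manifolds with boundary \cite{Ra1}, whose proof applies without
change to $\s\oplus\s$, gives $\lambda_1(C_h)\ge2^{-1/n}\frac n2$ for all $h$.
On the other hand, $\Lambda_n(h)\to0$ as $h\to\infty$.
\end{rmk}

\begin{rmk}
The metric $g_\ver$ is conformal to a flat metric with $H<0$. For $n\ge3$, the
first eigenvalue of its conformal Laplacian, with the conformal boundary
condition, is therefore negative. The conformal estimates of \cite{HMZ,Ra1,Zh}
give no information on these manifolds, whereas (\ref{gen}) gives the correct
order of their first eigenvalue.
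\end{rmk}

\end{document}
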